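\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Shadowing Extensions of Compact Systems]{Shadowing Extensions of Compact Systems: Dimension One Suffices, Dimension Zero Does Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
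Peng proved that a compact metric system with shadowing is a factor of an inverse limit of shifts of finite type (SFTs) with surjective bonding maps, and asked whether all compact Hausdorff systems with shadowing have zero-dimensional extensions with shadowing. We show that they always have such extensions of dimension at most one, and that this bound is optimal: there is, in ZFC, a mixing homeomorphism with shadowing on a one-dimensional continuum of weight $\aleph_1$ which is not a factor of any zero-dimensional system with shadowing.

For systems which are metrizable or zero-dimensional, we obtain the conclusion of Peng's theorem under a weaker hypothesis which is also necessary. We also answer Peng's conjugacy question by constructing a mixing Cantor homeomorphism with shadowing which is not an inverse limit of SFTs with surjective bonding maps.
\end{abstract}

\maketitle

\section{Introduction}

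A map has the shadowing property if every sequence which is an orbit up to sufficiently small errors stays close to an actual orbit. Walters \cite{Walters} showed that among shift spaces this property singles out the shifts of finite type, or SFTs. Good and Meddaugh \cite{GM} developed this fact into a structure theory for compact Hausdorff systems, one ingredient of which is the following.

\begin{theorem}[{\cite[Theorem 8]{GM}}]\label{thm:GM}
Shadowing passes to the limit of any inverse system of compact Hausdorff systems with shadowing which satisfies the Mittag-Leffler condition. In particular, this is so when the bonding maps are surjective.
\end{theorem}

They also proved that the zero-dimensional systems with shadowing are exactly the Mittag-Leffler inverse limits of SFTs \cite[Theorem 18]{GM}. Versions of this result for ultrametric spaces and for group actions appear in \cite{Darji,LCZ}. In positive dimension, they represented each compact metric system with shadowing as a factor of an inverse limit of SFTs \cite[Theorem 20]{GM}, but without the Mittag-Leffler condition. Peng recently supplied that condition in a strong form. Let us call the limit of an inverse system of SFTs with surjective bonding maps a \emph{surjective SFT limit}.

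\begin{theorem}[{\cite[Theorem 3.1]{Peng}}]\label{thm:Peng}
Every compact metric system with shadowing is a factor of a surjective SFT limit indexed by $\omega$. Consequently, it has a zero-dimensional extension with shadowing.
\end{theorem}

Two problems about this theorem are left open in \cite{Peng}. The first is whether a zero-dimensional extension with shadowing exists without metrizability \cite[Question 5.1]{Peng}. The second is whether, for a zero-dimensional metric system, the factor map in Theorem \ref{thm:Peng} can be taken to be a conjugacy \cite[Remark 3.4]{Peng}. We solve both, and we determine the optimal dimension bound for arbitrary compact Hausdorff spaces.

Section \ref{sec:one} contains the general extension theorem. Here $\dim$ denotes covering dimension and $w$ denotes weight.

\begin{theoremA}
Every compact Hausdorff system $(X,f)$ with shadowing is the image, under an open factor map with connected fibres, of a system $(Y,g)$ with shadowing such that $\dim Y\le1$ and $w(Y)\le\max\{w(X),\aleph_0\}$. The extension can be chosen to inherit transitivity, mixing, invertibility and connectedness from $(X,f)$.
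\end{theoremA}

We prove this as Theorem \ref{thm:one}. Its topological input is the classical fact that open maps can raise dimension from one to any value; see Wilson \cite{Wilson}, Chigogidze \cite{Chi} and Pasynkov \cite{Pas}. We include a short proof of the form that we need. The dynamical point is that openness allows shadowing to be lifted.

In Section \ref{sec:counter} we show that the bound in Theorem A cannot be lowered, even at the first uncountable weight. No set-theoretic hypothesis beyond ZFC is used.

\begin{theoremB}
There is a mixing homeomorphism with shadowing on a one-dimensional continuum of weight $\aleph_1$ which is not a factor of any zero-dimensional compact Hausdorff system with shadowing.
\end{theoremB}

Thus \cite[Question 5.1]{Peng} has a negative answer. By the implication noted in \cite[Section 5.1]{Peng}, so does the cube-filling problem \cite[Question 5.2]{Peng}.

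Section \ref{sec:sofic} strengthens Theorem \ref{thm:Peng} in the cases not excluded by this example. We call a system \emph{sofically approximable} if its set of orbits can be approximated arbitrarily well, uniformly in time, by sofic shifts whose symbols are points of the space; see Definition \ref{def:sofic}. Systems with shadowing have this property. So do many without it, such as the identity map of an interval.

\begin{theoremC}
A compact Hausdorff system which is metrizable or zero-dimensional is a factor of a surjective SFT limit if and only if it is sofically approximable.
\end{theoremC}

The metrizable half is obtained by adapting Peng's construction. For systems which are both metrizable and zero-dimensional, the statement is essentially contained in Hornischer's work on inverse sequences of sofic shifts \cite{Hor}. Theorems B and C together give the exact range of Theorem \ref{thm:Peng} in terms of weight and dimension.

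\begin{corollary}\label{cor:range}
Let $\kappa$ be an infinite cardinal and let $d\in\{0,1,\dots,\infty\}$. Every system with shadowing of weight at most $\kappa$ and dimension at most $d$ is a factor of a surjective SFT limit if and only if $\kappa=\aleph_0$ or $d=0$.
\end{corollary}

Finally, Section \ref{sec:conj} answers the conjugacy question. It shows that the Mittag-Leffler condition in \cite[Theorem 18]{GM} cannot be replaced by surjectivity.

\begin{theoremD}
There is a mixing homeomorphism of the Cantor set which has shadowing and is not conjugate to a surjective SFT limit.
\end{theoremD}

Throughout, a \emph{system} $(X,f)$ is a continuous self-map $f$ of a nonempty compact Hausdorff space $X$. A \emph{factor map} is a continuous equivariant surjection. The system is \emph{transitive} (respectively, \emph{mixing}) if for all nonempty open $U,V$ the set $U\cap f^{-k}(V)$ is nonempty for infinitely many (respectively, all large) $k\in\omega$. A \emph{continuum} is a connected compact Hausdorff space. SFTs are one-sided and have finite alphabets, and all shift maps are denoted by $\sigma$.

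\subsection{Shadowing and Path Spaces}

An \emph{entourage} of $X$ is a symmetric neighbourhood of the diagonal in $X\times X$. We write $E^n$ for the $n$-fold composition of $E$. A sequence $(x_n)_{n\in\omega}$ is a \emph{$D$-pseudo-orbit} if $(f(x_n),x_{n+1})\in D$ for all $n$. It is \emph{$E$-shadowed} by $x$ if $(f^n(x),x_n)\in E$ for all $n$. The system has \emph{shadowing} if for each entourage $E$ there is an entourage $D$ such that all $D$-pseudo-orbits are $E$-shadowed. This agrees with the definition by finite open covers in \cite{GM,Peng}. If $X$ is zero-dimensional, it suffices to use the equivalence relations given by finite clopen partitions.

If $f$ is a homeomorphism with shadowing, then pseudo-orbits indexed by $\Z$ are shadowed as well. Indeed, for closed $E$, the points which $E$-shadow the terms with $n\ge-k$ form a decreasing sequence of nonempty compact sets.

Our constructions all have the following form. Let $I$ be $\omega$ or $\Z$, let $A$ be a compact Hausdorff space, and let $R\subseteq A\times A$ be closed. The \emph{path space} of $R$ is
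\[
X_R=\{(a_n)\in A^I:(a_n,a_{n+1})\in R\text{ for all }n\in I\}.
\]
For an entourage $D$ of $A$, we call $(a_n)\in A^I$ a \emph{$D$-path} if for each $n$ there is $b_n\in A$ with $(a_n,b_n)\in R$ and $(b_n,a_{n+1})\in D$.

\begin{lemma}\label{lem:path}
Suppose that for every entourage $H$ of $A$ there is an entourage $D$ such that, for each $D$-path $(a_n)$, some $(a'_n)\in X_R$ satisfies $(a_n,a'_n)\in H$ for all $n$. Then $(X_R,\sigma)$ has shadowing.
\end{lemma}

\begin{proof}
For an entourage $E$ of $A$ and $N\ge1$, let $E[N]$ consist of the pairs $(z,z')$ of points of $X_R$ with $(z_n,z'_n)\in E$ whenever $n\in I$ and $|n|\le N$. These sets form a base of entourages of $X_R$. Given $E$ and $N$, choose $H$ with $H^{N+1}\subseteq E$, and let $D\subseteq H$ be as in the hypothesis.

Let $(z^k)_{k\in\omega}$ be a $D[N]$-pseudo-orbit, so that $(z^k_{n+1},z^{k+1}_n)\in D$ for $|n|\le N$. Put $a_k=z^k_0$ for $k\ge0$ and, if $I=\Z$, put $a_n=z^0_n$ for $n<0$. Then $(a_n)$ is a $D$-path. Moreover, $(z^k_n,a_{k+n})\in D^N$ for $|n|\le N$, as one sees by changing the upper and lower indices one step at a time. The point $(a'_n)$ given by the hypothesis therefore $E[N]$-shadows $(z^k)$.
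\end{proof}

\subsection{Inverse Limits}

Inverse systems are indexed by directed sets, and their bonding maps are continuous and equivariant. We use the following standard consequences of compactness; see \cite[Sections 2.5 and 3.2]{Eng}. If the bonding maps are surjective, so are the projections from the limit. Every finite open cover of the limit is refined by the preimage of a finite open cover of one term, and every finite clopen partition of the limit is the preimage of a clopen partition of one term. Finally, a system which has compatible factor maps onto all the terms is conjugate to the limit, provided that these maps separate its points.

\section{One-dimensional Extensions with Shadowing}\label{sec:one}

The proof of Theorem A has two parts. We first show that any open surjection onto the phase space gives rise to an extension which retains shadowing. We then construct open surjections which reduce the order of a prescribed cover.

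\begin{lemma}\label{lem:lift}
Let $(X,f)$ be a system and let $q:Z\to X$ be an open continuous surjection, where $Z$ is compact Hausdorff. Put $I=\Z$ if $f$ is a homeomorphism and $I=\omega$ otherwise, and define
\[
\widehat X=\{(z_n)\in Z^I:q(z_{n+1})=f(q(z_n))\text{ for all }n\in I\}.
\]
Then $\pi((z_n))=q(z_0)$ defines an open factor map $(\widehat X,\sigma)\to(X,f)$, whose fibre over $x$ is $\prod_{n\in I}q^{-1}(f^n(x))$. Shadowing, transitivity, mixing and invertibility pass from $(X,f)$ to $(\widehat X,\sigma)$.
\end{lemma}

\begin{proof}
The description of the fibres and the statement on invertibility are immediate. Consider a basic open set
\[
O=\{z\in\widehat X:z_n\in O_n\text{ for }n\in I,\ |n|\le N\}.
\]
Its image is $\bigcap_{n\in I,\,|n|\le N}f^{-n}(q(O_n))$, so $\pi$ is open. If $O'$ is another such set and $k>2N$, then $O$ and $\sigma^{-k}(O')$ restrict disjoint sets of coordinates. Hence
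\[
\pi(O\cap\sigma^{-k}(O'))=\pi(O)\cap f^{-k}(\pi(O')),
\]
which proves the statements on transitivity and mixing.

Assume that $f$ has shadowing, and let $H$ be an entourage of $Z$. Cover $Z$ by finitely many compact sets $C_i$, each contained in an open set $G_i$ with $G_i\times G_i\subseteq H$. The compact set $q(C_i)$ lies in the open set $q(G_i)$. So there is an entourage $E$ of $X$ such that, for every $i$, each point $E$-close to a point of $q(C_i)$ belongs to $q(G_i)$. It follows that
\begin{equation}\label{eq:open}
(q(z),x)\in E\quad\Longrightarrow\quad (z,z')\in H\text{ for some }z'\in q^{-1}(x).
\end{equation}
Choose $D_0$ such that all $D_0$-pseudo-orbits indexed by $I$ are $E$-shadowed, and put $D=(q\times q)^{-1}(D_0)$.

The space $\widehat X$ is the path space of the relation $q(z')=f(q(z))$. If $(z_n)$ is a $D$-path, then $(q(z_n))$ is a $D_0$-pseudo-orbit, and so is $E$-shadowed by some $x$. By \eqref{eq:open}, there are $z'_n\in q^{-1}(f^n(x))$ with $(z_n,z'_n)\in H$. Now apply Lemma \ref{lem:path}.
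\end{proof}

A cover has \emph{order at most two} if no point belongs to three of its members. Thus $\dim Y\le1$ means that each finite open cover of $Y$ has a finite open refinement of order at most two.

\begin{lemma}\label{lem:graph}
Let $\U=\{U_1,\dots,U_k\}$ be an open cover of a compact Hausdorff space $X$. There is a compact set $Z_\U\subseteq X\times[0,1]^k$ such that the projection $q_\U:Z_\U\to X$ is an open surjection with connected fibres, and $q_\U^{-1}(\U)$ has a finite open refinement of order at most two.
\end{lemma}

\begin{proof}
Choose continuous functions $u_i:X\to[0,1]$ such that $u_i$ vanishes outside $U_i$ and $\max_iu_i\equiv1$. Put
\[
\ell_{ij}(x)=\min\{2u_i(x)-1,\ 2u_j(x)\}.
\]
Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$, and define
\[
Z_\U=\bigl\{(x,(1-t)e_i+te_j):x\in X,\ 1\le i,j\le k,\ 0\le t\le\ell_{ij}(x)\bigr\}.
\]
This is a finite union of compact sets.

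Fix $x$, and choose $m$ with $u_m(x)=1$. The fibre over $x$ is a union of segments starting at those vertices $e_i$ for which $u_i(x)\ge1/2$. For each such $i$ we have $\ell_{mi}(x)=1$, so the fibre contains the whole segment from $e_m$ to $e_i$. The fibre is therefore nonempty and connected.

To prove openness, we find a continuous local section through each point $(x,v)$ of $Z_\U$. Write $v=(1-t)e_i+te_j$ with $0\le t\le\ell_{ij}(x)$. We may assume that $u_i(x)>1/2$. Indeed, if $u_i(x)=1/2$, then $v=e_i$, and we can use the pair $(m,i)$ with $t=1$ instead. On the open set $\{u_i>1/2\}$, the formula
\[
x'\longmapsto\bigl(x',(1-t')e_i+t'e_j\bigr),\qquad t'=\min\{t,\ell_{ij}(x')\},
\]
gives the required section.

Finally, if $(x,v)\in Z_\U$ and $v_i>0$, then $u_i(x)>0$, so $x\in U_i$. Each such $v$ has one or two positive coordinates. Thus the sets $\{(x,v)\in Z_\U:v_i>0\}$ form the required refinement.
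\end{proof}

\begin{theorem}\label{thm:one}
For every system $(X,f)$ there is an open factor map $(Y,g)\to(X,f)$ with connected fibres such that $\dim Y\le1$ and $w(Y)\le\max\{w(X),\aleph_0\}$, and such that each of the following properties passes from $(X,f)$ to $(Y,g)$: shadowing, transitivity, mixing, invertibility and connectedness.
\end{theorem}

\begin{proof}
Put $\kappa=\max\{w(X),\aleph_0\}$. Let $\mathfrak C$ be the family of finite covers of $X$ by members of a fixed base of cardinality at most $\kappa$. Then $|\mathfrak C|\le\kappa$, and every open cover of $X$ is refined by a member of $\mathfrak C$. Define
\[
Z=\{(x,(v_\U)_{\U\in\mathfrak C}):(x,v_\U)\in Z_\U\text{ for all }\U\in\mathfrak C\}.
\]
This is a compact space of weight at most $\kappa$. The fibres of the projection $q:Z\to X$ are products of continua. The image of a basic open set is a finite intersection of open sets, so $q$ is open.

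Apply Lemma \ref{lem:lift} to $q$, and call the resulting extension $X_1\to X_0=X$. It is open, has connected fibres, and satisfies $w(X_1)\le\kappa$. Since this map factors through each $q_\U$, the preimage in $X_1$ of any finite open cover of $X_0$ has a finite open refinement of order at most two.

Repeat the construction to obtain $X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$, and let $(Y,g)$ be the inverse limit. Then $w(Y)\le\kappa$. A finite open cover of $Y$ is refined by the preimage of a finite open cover of some $X_m$. Passing to $X_{m+1}$ gives a refinement of order at most two. Hence $\dim Y\le1$.

The preimages of open subsets of the $X_m$ form a base of $Y$, and the projections $Y\to X_m$ are onto. Therefore $Y\to X$ is open, and transitivity and mixing pass to the limit. Invertibility passes to the limit as well, and shadowing does so by Theorem \ref{thm:GM}. Under a closed surjection with connected fibres, preimages of continua are continua. Thus the preimage in $Y$ of a subcontinuum of $X$ is an inverse limit of continua, and is connected. This applies to points, and to $X$ itself if it is connected.
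\end{proof}

\section{A System with No Zero-dimensional Shadowing Extension}\label{sec:counter}

We now prove Theorem B. The example has uncountably many circle coordinates, each of which is doubled exactly on a common open set. In a zero-dimensional extension with shadowing, the largest value of each coordinate on a certain compact set must be rational. A Lipschitz constraint will force these rational numbers to be pairwise distinct.

Let $\T=\mathbb R/\Z$, and let $\|\cdot\|$ denote the distance to $0$ in $\T$. Real numbers are read modulo $1$ where appropriate.

\subsection{Rationality of Extreme Values}

The next lemma is modelled on the familiar fact that the lexicographically largest point of a sofic shift is eventually periodic.

\begin{lemma}\label{lem:rational}
Let $(Y,g)$ be a zero-dimensional system with shadowing. Let $V,W\subseteq Y$ be clopen, and suppose that
\[
K=V\cap\bigcap_{n\in\omega}g^{-n}(W)
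\]
is nonempty. Let $\varphi:Y\to\T$ be continuous, with $\varphi(g(y))=2\varphi(y)$ for all $y\in W$. If $h:K\to\mathbb R$ is a continuous lift of $\varphi|_K$ whose image has diameter less than $1/4$, then $\max h$ is rational.
\end{lemma}

\begin{proof}
Choose a finite clopen partition $\U$ such that $V$ and $W$ are unions of its members, and such that the image of each member under $\varphi$ has diameter less than $1/4$. Choose a finite clopen partition $\V$ refining $\U$ such that every $\V$-pseudo-orbit is $\U$-shadowed.

We begin with an observation. Suppose that the forward orbits of $y$ and $y'$ lie in $W$, and that $g^n(y)$ and $g^n(y')$ belong to the same member of $\U$ for $0\le n\le m$. Let $e_n\in(-1/4,1/4)$ represent $\varphi(g^n(y'))-\varphi(g^n(y))$. For $n<m$, the number $e_{n+1}-2e_n$ is an integer of absolute value less than $1$. Hence
\begin{equation}\label{eq:double}
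e_m=2^me_0.
\end{equation}
In particular, if the assumption holds for all $m$, then $\varphi(y')=\varphi(y)$.

Now let $y\in K$ maximize $h$. There are $1\le i<j$ such that $g^i(y)$ and $g^j(y)$ belong to the same member of $\V$. Let $\alpha\in(-1/4,1/4)$ represent $\varphi(g^j(y))-\varphi(g^i(y))$. The sequence
\[
y,\ g(y),\ \dots,\ g^{i-1}(y),\ g^j(y),\ g^{j+1}(y),\ \dots
\]
is a $\V$-pseudo-orbit, so it is $\U$-shadowed by some $y'$. By the choice of $\U$, we have $y'\in K$.

The observation, applied to $g^j(y)$ and $g^i(y')$, gives $\varphi(g^i(y'))=\varphi(g^j(y))$. Next apply \eqref{eq:double} to $y$ and $y'$ with $m=i$. Here $e_i=\alpha$, and $e_0=h(y')-h(y)$ by the assumption on the image of $h$. Thus
\[
h(y')=h(y)+2^{-i}\alpha.
\]
Interchanging the roles of $i$ and $j$ gives a point $y''\in K$ with $h(y'')=h(y)-2^{-j}\alpha$. Maximality of $h(y)$ forces $\alpha=0$. Therefore $(2^j-2^i)h(y)$ is an integer.
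\end{proof}

\subsection{The Construction}

Fix a set $P\subseteq(0,1/4)$ of cardinality $\aleph_1$. For a nonempty set $F\subseteq P$ and $\theta\in\T^F$, we use the convention $\theta(0)=0$ and define
\[
L(\theta)=\sup\left\{\frac{\|\theta(p)-\theta(q)-(p-q)\|}{|p-q|}:p,q\in F\cup\{0\},\ p\ne q\right\}.
\]
Thus $L(\theta)\in[0,\infty]$ is the Lipschitz constant of $p\mapsto\theta(p)-p$. Put
\[
M(\theta)=\min\{4,\ 1+1/L(\theta)\}\in[1,4],
\]
where $1/0=\infty$ and $1/\infty=0$. The function $M$ is upper semicontinuous on $\T^F$, and is continuous when $F$ is finite.

Let $X_F$ consist of the sequences $(s_n,\theta_n)_{n\in\Z}$ in $[-1,4]\times\T^F$ such that, for every $n$,
\begin{gather}
\|\theta_{n+1}(p)-2\theta_n(p)\|\le\max\{s_n,0\}\quad\text{for all }p\in F,\label{eq:a}\\
s_n\le M(\theta_{n+1}).\label{eq:b}
\end{gather}
This is the path space of a closed relation. Note that \eqref{eq:a} is automatic when $s_n\ge1$, and that \eqref{eq:b} is automatic when $s_n\le1$. Our example is the shift on $X_P$.

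\begin{lemma}\label{lem:finite}
Let $F\subseteq P$ be finite and nonempty. Then $(X_F,\sigma)$ has shadowing, and restriction of the functions $\theta_n$ defines a factor map $X_P\to X_F$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:path}, using the maximum metric. Let $\varepsilon>0$. Choose $0<\delta<\varepsilon$ such that the values of $M$ at any two points of $\T^F$ at distance at most $2\delta$ differ by less than $\varepsilon$.

Let $(s_n,\theta_n)$ be a $\delta$-path. This gives vectors $e_n\in[-\delta,\delta]^F$ such that \eqref{eq:a} and \eqref{eq:b} hold with $\theta_{n+1}-e_n$ in place of $\theta_{n+1}$. Define
\[
c_n=\sum_{k=0}^\infty2^{-k-1}e_{n+k},\qquad
\theta'_n=\theta_n+c_n,\qquad
s'_n=\min\{s_n,M(\theta'_{n+1})\}.
\]
Then $c_n\in[-\delta,\delta]^F$ and $c_{n+1}-2c_n=-e_n$. Hence
\[
\theta'_{n+1}-2\theta'_n=(\theta_{n+1}-e_n)-2\theta_n.
\]
So the sequence $(s'_n,\theta'_n)$ satisfies \eqref{eq:a} whenever $s'_n=s_n$. If $s'_n\ne s_n$, then $s'_n\ge1$ and \eqref{eq:a} is automatic. Condition \eqref{eq:b} holds by the definition of $s'_n$. Finally, $s_n\le M(\theta_{n+1}-e_n)$, and $\theta_{n+1}-e_n$ is within $2\delta$ of $\theta'_{n+1}$. Thus $|s'_n-s_n|<\varepsilon$, and $X_F$ has shadowing.

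Restriction does not increase $L$, so it maps $X_P$ into $X_F$. To prove that it is onto, we first note that every $\theta\in\T^F$ extends to an element of $\T^P$ with the same value of $L$. Indeed, extend $p\mapsto\theta(p)-p$ between consecutive points of $F\cup\{0\}$ by traversing a shortest arc at constant speed, and make it constant to the right of $\max F$. This does not change the Lipschitz constant.

Let $(s_n,\theta_n)\in X_F$, and put $J=\{n:s_{n-1}>1\}$. For $n\in J$, extend $\theta_n$ to $P$ without changing $L$. For $n\notin J$ and $p\in P\setminus F$, put
\[
\theta_n(p)=2^{n-m}\theta_m(p),
\]
where $m$ is the largest element of $J$ below $n$; if there is no such element, put $\theta_n(p)=0$. When $n+1\in J$, condition \eqref{eq:a} is automatic and \eqref{eq:b} is unchanged. When $n+1\notin J$, condition \eqref{eq:b} is automatic and $\theta_{n+1}(p)=2\theta_n(p)$ for all $p\in P\setminus F$. The extended sequence therefore belongs to $X_P$.
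\end{proof}

\begin{proposition}\label{prop:XP}
The space $X_P$ is a continuum of weight $\aleph_1$, and the shift on $X_P$ is a mixing homeomorphism with shadowing.
\end{proposition}

\begin{proof}
The restriction maps to the finite sets $F$ separate the points of $X_P$. By Lemma \ref{lem:finite}, $X_P$ is thus an inverse limit of systems with shadowing and surjective bonding maps. It has shadowing by Theorem \ref{thm:GM}.

The points with $s_n=1$ for all $n$ form a copy of $(\T^P)^\Z$. Every point of $X_P$ is joined to this connected set by the path
\[
t\longmapsto\bigl((1-t)s_n+t,\ \theta_n\bigr)_{n\in\Z},\qquad 0\le t\le1,
\]
along which \eqref{eq:a} and \eqref{eq:b} remain valid. Hence $X_P$ is connected. Its weight is $\aleph_1$, since it contains a copy of $\T^P$ and lies in a product of $\aleph_1$ metrizable compacta.

The conditions on the transition from $n$ to $n+1$ do not involve $s_{n+1}$, and they impose no restriction if $s_n=1$. Thus any finite block of a point of $X_P$ can be followed by any other, with any positive number of intermediate symbols having $s_n=1$. This proves mixing.
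\end{proof}

\begin{theorem}\label{thm:counter}
The system $(X_P,\sigma)$ is not a factor of any zero-dimensional system with shadowing.
\end{theorem}

\begin{proof}
Suppose that $\pi:(Y,g)\to(X_P,\sigma)$ is a factor map, where $Y$ is zero-dimensional and $g$ has shadowing. Write $\pi(y)=(s_n(y),\theta_n(y))_{n\in\Z}$. Choose clopen sets $V,W\subseteq Y$ with
\[
\{s_{-1}=4\}\subseteq V\subseteq\{s_{-1}>3\},\qquad
\{s_0=-1\}\subseteq W\subseteq\{s_0<0\},
\]
and put $K=V\cap\bigcap_{n\in\omega}g^{-n}(W)$.

The set $K$ is nonempty. Indeed, define a point of $X_P$ by setting $(s_n,\theta_n)=(1,0)$ for $n\le-2$, $(s_{-1},\theta_{-1})=(4,0)$, and
\[
s_n=-1,\qquad\theta_n(p)=2^np\qquad(n\ge0).
\]
Here \eqref{eq:b} holds at $n=-1$ because $L(\theta_0)=0$. Every preimage of this point lies in $K$.

For $p\in P$, put $\varphi_p(y)=\theta_0(y)(p)$. By \eqref{eq:a}, we have $\varphi_p\circ g=2\varphi_p$ on $W$. By \eqref{eq:b}, we have $L(\theta_0(y))\le1/2$ for $y\in V$. Comparing $p$ with $0$ gives $\|\varphi_p(y)-p\|\le p/2$ on $V$. Hence $\varphi_p|_K$ has a continuous lift
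\[
h_p:K\to[p/2,\,3p/2].
\]
This interval has length $p<1/4$, so Lemma \ref{lem:rational} shows that $r(p)=\max h_p$ is rational.

Let $q<p$ belong to $P$, and let $y\in K$. The real number $h_p(y)-h_q(y)-(p-q)$ has absolute value less than $1/4$, so its absolute value equals its norm in $\T$. The bound $L(\theta_0(y))\le1/2$ now yields
\[
h_p(y)\ge h_q(y)+\frac{p-q}{2}.
\]
Taking maxima over $K$ gives $r(p)>r(q)$. Thus $r$ is an injection of the uncountable set $P$ into $\mathbb Q$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{thm:one} to $(X_P,\sigma)$. By Proposition \ref{prop:XP}, the resulting extension is a mixing homeomorphism with shadowing on a continuum $Y$ with $\dim Y\le1$ and $w(Y)\le\aleph_1$. Since $Y$ maps onto $X_P$, it is non-metrizable and has more than one point. So $w(Y)=\aleph_1$ and $\dim Y=1$. Every extension of this system is also an extension of $(X_P,\sigma)$, and Theorem \ref{thm:counter} applies.
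\end{proof}

\section{Factors of Surjective SFT Limits}\label{sec:sofic}

Being a factor of a surjective SFT limit is inherited by factors, whereas shadowing is not. We now isolate the consequence of shadowing on which Theorem \ref{thm:Peng} depends.

\begin{definition}\label{def:sofic}
A system $(X,f)$ is \emph{sofically approximable} if for every entourage $E$ there are an SFT $\Sigma\subseteq A^\omega$ and a map $\lambda:A\to X$ with the following two properties.
\begin{itemize}
\item[(S1)] For every $a\in\Sigma$ there is $x\in X$ with $(f^n(x),\lambda(a_n))\in E$ for all $n$.
\item[(S2)] For every $x\in X$ there is $a\in\Sigma$ with $(f^n(x),\lambda(a_n))\in E$ for all $n$.
\end{itemize}
\end{definition}

The sequences $(\lambda(a_n))$ form a sofic shift over a finite subset of $X$, which explains the name. The following result contains Theorem C.

\begin{theorem}\label{thm:sofic}
Consider the following conditions on a system $(X,f)$:
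\begin{itemize}
\item[(i)] it is a factor of a surjective SFT limit;
\item[(ii)] it is a factor of a zero-dimensional system with shadowing;
\item[(iii)] it is a factor of a system with shadowing;
\item[(iv)] it is sofically approximable.
\end{itemize}
Then {\rm(i)}$\Leftrightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}. If $X$ is metrizable or zero-dimensional, all four conditions are equivalent. In the metrizable case, the inverse system in {\rm(i)} can be indexed by $\omega$.
\end{theorem}

\begin{proof}
SFTs have shadowing, so (i) implies (ii) by Theorem \ref{thm:GM}. Clearly (ii) implies (iii).

\medskip
\noindent\textbf{(iii) implies (iv).}
Let $\pi:(Y,g)\to(X,f)$ be a factor map, where $g$ has shadowing. Given $E$, put $E'=(\pi\times\pi)^{-1}(E)$, and choose $D$ such that all $D$-pseudo-orbits in $Y$ are $E'$-shadowed. By uniform continuity, there is an entourage $H\subseteq E'$ such that $(y,a)\in H$ and $(g(y),b)\in H$ imply $(g(a),b)\in D$.

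Choose a finite set $A\subseteq Y$ such that every point of $Y$ is $H$-close to a point of $A$. The $D$-pseudo-orbits with terms in $A$ form an SFT $\Sigma$. Put $\lambda=\pi|_A$. Then (S1) follows from the choice of $D$. For (S2), take $y\in\pi^{-1}(x)$ and choose $a_n\in A$ with $(g^n(y),a_n)\in H$.

\medskip
\noindent\textbf{(iv) implies (i) for metrizable $X$.}
We follow the construction in \cite[Theorem 3.1]{Peng}. Fix a metric $d$, and let $\Sigma_k$ and $\lambda_k$ satisfy (S1) and (S2) at distance $\varepsilon_k=2^{-k}$. Let $Y_N$ consist of the tuples $(a^0,\dots,a^N)\in\prod_{k\le N}\Sigma_k$ such that
\begin{equation}\label{eq:vertical}
d\bigl(\lambda_k(a^k_n),\lambda_{k+1}(a^{k+1}_n)\bigr)\le\varepsilon_k+\varepsilon_{k+1}
\qquad(k<N,\ n\in\omega).
\end{equation}
This is an SFT over the product alphabet. Given a point of $Y_N$, apply (S1) to $a^N$, and then apply (S2) at level $N+1$ to the resulting point of $X$. This produces a sequence $a^{N+1}$ satisfying \eqref{eq:vertical}. So the projection $Y_{N+1}\to Y_N$ is onto.

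Let $Y$ be the inverse limit. By \eqref{eq:vertical}, the limit $\pi_n(y)=\lim_k\lambda_k(a^k_n)$ exists uniformly in $y=(a^k)_{k\in\omega}\in Y$. Hence each $\pi_n:Y\to X$ is continuous. For fixed $y$, let $x_k$ be given by (S1) for $a^k$. Then $f^n(x_k)\to\pi_n(y)$ for each $n$, so
\[
f(\pi_0(y))=\pi_1(y)=\pi_0(\sigma(y)).
\]
Finally, applying (S2) at every level to a given $x\in X$ yields $y\in Y$ with $\pi_0(y)=x$.

\medskip
\noindent\textbf{(iv) implies (i) for zero-dimensional $X$.}
For a finite clopen partition $\U$, let $p_\U(x)\in\U^\omega$ be the itinerary of $x$. Apply (iv) to the entourage $\bigcup_{U\in\U}U\times U$. Replacing each symbol $a$ by the member of $\U$ containing $\lambda(a)$, we obtain an SFT $\Sigma_\U$ and a one-block map $\rho_\U$ from $\Sigma_\U$ onto $p_\U(X)$. Define
\[
Y=\Bigl\{(x,(a^\U)_\U)\in X\times\prod_\U\Sigma_\U:\rho_\U(a^\U)=p_\U(x)\text{ for every }\U\Bigr\}.
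\]
With the coordinatewise dynamics, $Y$ is an extension of $X$.

Let $\F$ be a finite family of partitions having a finest member $\V$. For $\U\in\F$, let $\iota_\U:\V^\omega\to\U^\omega$ be the one-block map induced by inclusion. The projection of $Y$ to $\prod_{\U\in\F}\Sigma_\U$ is exactly
\[
Y_\F=\{(a^\U)_{\U\in\F}:\rho_\U(a^\U)=\iota_\U(\rho_\V(a^\V))\text{ for every }\U\in\F\}.
\]
Indeed, for a point of $Y_\F$, the sequence $\rho_\V(a^\V)$ is the itinerary of some $x\in X$, and the coordinates outside $\F$ can be chosen to match this $x$.

The equations defining $Y_\F$ are imposed symbol by symbol, so $Y_\F$ is an SFT. The families $\F$ are directed by inclusion, and the factor maps $Y\to Y_\F$ separate points. Hence $Y$ is a surjective SFT limit.

\medskip
\noindent\textbf{(ii) implies (i) for arbitrary $X$.}
A zero-dimensional extension with shadowing satisfies (iii). By what we have proved, it satisfies (i), and therefore so does $(X,f)$.
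\end{proof}

Corollary \ref{cor:range} follows: Theorem \ref{thm:sofic} covers the cases $\kappa=\aleph_0$ and $d=0$, and Theorem B gives a counterexample in every other case.

\section{Failure of Conjugacy}\label{sec:conj}

By Theorem \ref{thm:sofic}, each zero-dimensional system with shadowing is a factor of a surjective SFT limit. We show that passing to an extension cannot be avoided. The example contains a convergent sequence of fixed points, with connecting orbits in alternating directions. A sufficiently fine SFT factor that identifies one of these points with the limit must also identify the preceding one with the limit.

Let $N=\{1,2,\dots\}\cup\{\infty\}$ be the one-point compactification of the positive integers, and let $A=N\cup\{c,e\}$, where $c$ and $e$ are isolated. Let $R$ consist of the following edges:
\begin{itemize}
\item $v\to v$, $v\to e$ and $e\to v$, for every $v\in N$;
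\item $c\to\infty$ and $\infty\to c$;
\item $k\to l$, whenever $k,l$ are positive integers, $k$ is odd and $|k-l|=1$.
\end{itemize}
The last family is the zigzag $1\to2\leftarrow3\to4\leftarrow\cdots$. The relation $R$ is closed. Let $X\subseteq A^\Z$ be its path space.

Any two vertices are joined by paths of every length at least four, using $e$ and the loop at $\infty$. Hence $(X,\sigma)$ is mixing. Every finite path has more than one infinite continuation, so $X$ has no isolated points and is a Cantor set. Theorem D now follows from the next two propositions.

\begin{proposition}
The system $(X,\sigma)$ has shadowing.
\end{proposition}

\begin{proof}
Put $Q_m=\{v\in N:v\ge m\}$, and let $E_m$ be the equivalence relation on $A$ whose only nontrivial class is $Q_m$. The relations $E_m$ with $m$ even form a base of entourages. Fix an even $m\ge2$, and let $(a_n)$ be an $E_{m+1}$-path.

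Define $(a'_n)$ as follows. Leave the symbols outside $Q_m$ unchanged, and replace the symbols in $Q_{m+1}$ by $\infty$. Keep a maximal run of the symbol $m$ if it is immediately preceded by $m-1$, and otherwise replace all its terms by $\infty$. Then $(a_n,a'_n)\in E_m$ for all $n$. By Lemma \ref{lem:path}, it suffices to check that each $a'_n\to a'_{n+1}$ is an edge.

If neither $a_n$ nor $a_{n+1}$ lies in $Q_m$, then $a_n\to a_{n+1}$ is an edge and is unchanged.

Suppose that only $a_{n+1}$ lies in $Q_m$. Then $a_n\in\{e,c,m-1\}$. The vertex $e$ can be followed by any element of $N$. If $a_n=c$, then $a_{n+1}\in Q_{m+1}$, so $a'_{n+1}=\infty$. If $a_n=m-1$, then $a'_{n+1}=a_{n+1}=m$.

Suppose that only $a_n$ lies in $Q_m$. Since $m$ is even, either $a_{n+1}=e$ or $(a_n,a_{n+1})=(\infty,c)$. In both cases we obtain an edge.

Finally, suppose that both lie in $Q_m$. If $a_n=m$, then $a_{n+1}=m$, because the only successors of $m$ are $m$ and $e$. The two terms belong to the same run, so $a'_n=a'_{n+1}$. If $a_n\in Q_{m+1}$, then $a'_n=a'_{n+1}=\infty$. In both cases we obtain a loop of $R$.
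\end{proof}

\begin{proposition}
The system $(X,\sigma)$ is not conjugate to a surjective SFT limit.
\end{proposition}

\begin{proof}
Suppose otherwise. Partition $X$ into four clopen sets according to whether $x_0$ is $c$, is $e$, is $1$, or lies in $Q_2$. This partition is pulled back from one term of the inverse system. After passing to a higher block presentation, we obtain a factor map $\phi:X\to S$ onto a one-step SFT such that the symbol $\phi(x)_0$ determines which of the four sets contains $x$.

Call the symbol $\phi(x)_0$ \emph{inner} if $x_0\in N$, and a \emph{$c$-symbol} if $x_0=c$. By compactness, $\phi(x)_0$ depends only on $x_{-m},\dots,x_m$ for some $m$. For $v\in N$, let $b_v$ be its value at the constant path $(\dots,v,v,\dots)$. Then $b_1\ne b_\infty$, while continuity gives $b_k=b_\infty$ for all large $k$. Choose $k$ with
\[
b_k\ne b_\infty=b_{k+1}.
\]
Since $S$ is one-step, two of its sequences can be spliced at any common symbol.

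Suppose that $k$ is even. The image of a suitable shift of $(\dots,\infty,c,\infty,\dots)$ starts with a $c$-symbol, continues with inner symbols, and is eventually equal to $b_\infty$. The image of a suitable shift of $(\dots,k+1,k+1,k,k,\dots)$ starts with $b_{k+1}=b_\infty$, consists of inner symbols, and is eventually equal to $b_k$. Splicing gives a sequence in $S$ which starts with a $c$-symbol, continues with inner symbols only, and is eventually equal to $b_k$.

Let $z\in X$ be a preimage of this sequence. Then $z_0=c$ and $z_n\in N$ for $n\ge1$. The only successor in $N$ of either $c$ or $\infty$ is $\infty$. Hence $z_n=\infty$ for all $n\ge1$, and $\phi(z)$ is eventually equal to $b_\infty$. This is a contradiction.

Suppose that $k$ is odd. Splice in the same way the images of suitable shifts of $(\dots,k,k,k+1,k+1,\dots)$ and $(\dots,\infty,c,\infty,\dots)$. We obtain a sequence in $S$ which starts with $2m+1$ copies of $b_k$ and continues with inner symbols until it reaches a $c$-symbol, at some position $l>2m$.

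A preimage $z$ satisfies $z_l=c$ and $z_n\in N$ for $0\le n<l$. The only predecessor in $N$ of either $c$ or $\infty$ is $\infty$. Hence $z_0=\dots=z_{2m}=\infty$. It follows that $\phi(z)_m=b_\infty\ne b_k$, again a contradiction.
\end{proof}

Allowing two-sided SFTs in the inverse system does not change the conclusion. Deleting the negative coordinates of a two-sided one-step SFT gives a one-sided one, to which the same argument applies.

\section{Final Comments}

\subsection{The inverse-limit hierarchy}

Peng \cite{Peng} describes every compact Hausdorff system with shadowing by three operations. One takes Mittag-Leffler inverse limits of SFTs, passes to factors by maps which almost lift pseudo-orbits, and then takes one more inverse limit. Theorem B shows that the last operation cannot be omitted, even if arbitrary factor maps are allowed in the second.

\subsection{Further properties of the extension}

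By Theorems A and B, the least dimension of an extension with shadowing of a given shadowing system is either zero or one, and both values occur. The one-dimensional extension retains mixing. We have not obtained the analogous statement for the zero-dimensional extension of a metric system, and neither construction is designed to control entropy.

\begin{question}
Does every mixing compact metric system with shadowing have a mixing zero-dimensional extension with shadowing? Does every compact metric system with shadowing have a zero-dimensional extension with shadowing and the same topological entropy?
\end{question}

\end{document}
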